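\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title[Homeomorphic Aloff--Wallach spaces]{Infinitely many pairs of homeomorphic Aloff--Wallach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that infinitely many pairs of positively curved Aloff--Wallach spaces are homeomorphic but not diffeomorphic, and that infinitely many pairs are diffeomorphic but distinct as homogeneous spaces.
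The two members of a homeomorphic pair differ by a homotopy $7$-sphere.
Exactly twelve of the twenty-eight homotopy spheres arise in this way, and each of them arises infinitely often.
The pairs are obtained from a divisibility problem for a binary quadratic form, which we solve by means of elliptic curves.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

For coprime integers $k$ and $l$, the \textit{Aloff--Wallach space} $W_{k,l}$ is the quotient of $SU(3)$ by the circle $\{\mathrm{diag}(t^k,t^l,t^{-k-l}) \mid |t|=1\}$.
It is a closed simply connected $7$-manifold, and $H^4(W_{k,l};\Z)$ is cyclic of order $k^2+kl+l^2$.
A fixed orientation of $SU(3)$ and the parameter $t$ orient $W_{k,l}$, so that $W_{-k,-l}=-W_{k,l}$.
We call two Aloff--Wallach spaces \textit{equivalent} if their circles are conjugate, that is, if their triples $(k,l,-k-l)$ agree up to order and a common sign.
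The symbol $\cong$ stands for an orientation-preserving diffeomorphism.

Aloff and Wallach \cite{AW} proved that $W_{k,l}$ has a homogeneous metric of positive sectional curvature when $kl(k+l)\ne 0$.
Kreck and Stolz \cite{KS1} classified these spaces up to homeomorphism and diffeomorphism in terms of congruences.
They found that $W_{56788,-5227}$ and $W_{18561,42652}$ are homeomorphic but not diffeomorphic, which was the first instance of this phenomenon in positive curvature.
They also found that the non-equivalent spaces $W_{-4638661,582656}$ and $W_{-2594149,5052965}$ are diffeomorphic, and in \cite{KS2} they deduced that a moduli space of positively curved metrics can be disconnected.
Later, Dickinson and Shankar \cite[Appendix]{Sh} showed that homotopy equivalent Aloff--Wallach spaces are homeomorphic.
Other homeomorphic, non-diffeomorphic manifolds of positive curvature have been found among Eschenburg spaces \cite{CEZ} and, in recent preprints such as \cite{HLY}, among homotopy spheres, but these pairs are not homogeneous.

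The known homeomorphic pairs of Aloff--Wallach spaces come from computer searches, notably those of Zagier and Odlyzko reported in \cite{KS1}, and they are very rare.
Only fourteen were found with $k^2+kl+l^2<10^{17}$ (see \cite{CEZ}).
To our knowledge, it has remained open whether the number of such pairs is finite.
We settle this as follows.

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item Infinitely many pairs of positively curved Aloff--Wallach spaces are homeomorphic, but not diffeomorphic with either orientation.
\item Infinitely many pairs of positively curved Aloff--Wallach spaces are diffeomorphic, but not equivalent.
\end{enumerate}
In each case, the pairs represent infinitely many homotopy types.
\end{theorem}

Let $\Sigma_m$ be the oriented homotopy $7$-sphere whose Eells--Kuiper invariant \cite{EK} is $m/28\in\Q/\Z$.
If two Aloff--Wallach spaces $W$ and $W'$ are related by an orientation-preserving homeomorphism, then $W'\cong W\#\Sigma_m$ for some $m$.
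Ziller \cite{Z} observed that every exotic sphere appears as such a difference between positively curved Eschenburg spaces, and that this seems to fail for Aloff--Wallach spaces.
Theorem \ref{thm:main} is derived from the next result, which determines the spheres that appear.

\begin{theorem}\label{thm:sphere}
Let $m$ be an integer.
\begin{enumerate}
\item If $W_{k',l'}\cong W_{k,l}\#\Sigma_m$, then $m\equiv 0,\pm3\pmod 7$.
\item If $m\equiv 0,\pm 3\pmod 7$, then $W_{k',l'}\cong W_{k,l}\#\Sigma_m$ for infinitely many pairs of non-equivalent, positively curved Aloff--Wallach spaces.
Moreover, the points $(k/l,k'/l')$ given by these pairs are dense in $\R^2$.
\end{enumerate}
\end{theorem}

Thus the spheres in question are those with $m\equiv 0,\pm3,\pm4,\pm7,\pm10,\pm11,14 \pmod{28}$.
Part (1) is an easy consequence of \cite{KS1}, and our work lies in part (2).
Together with results of P\"uttmann \cite{P} and of Kreck and Stolz \cite{KS2}, it has two geometric consequences.

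\begin{corollary}\label{cor:geom}
\begin{enumerate}
\item For any $0<\delta<1/37$, all the spaces in Theorem \ref{thm:main} can be taken to have homogeneous $\delta$-pinched metrics.
\item For Aloff--Wallach spaces of infinitely many homotopy types, the moduli space of metrics of positive sectional curvature has two distinct path components which contain homogeneous metrics.
\end{enumerate}
\end{corollary}

\begin{question}
Can three pairwise non-equivalent Aloff--Wallach spaces be homeomorphic?
\end{question}

Our construction produces only pairs.

Here is the plan of the paper.
Section \ref{sec:ks} recalls the classification and proves Theorem \ref{thm:sphere}(1).
In Section \ref{sec:form}, we reduce the construction of pairs to the system
\begin{equation}\label{eq:system}
x_1^2+x_1x_2+x_2^2 \ \big|\ y_1y_2(y_1+y_2),\qquad
y_1^2+y_1y_2+y_2^2 \ \big|\ x_1x_2(x_1+x_2).
\end{equation}
Section \ref{sec:ell} introduces a pencil of elliptic curves whose rational points satisfy (\ref{eq:system}) away from finitely many primes.
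In Section \ref{sec:start}, we find a point which violates (\ref{eq:system}) at just one prime.
In Section \ref{sec:pairs}, the group law is used to remove this defect without disturbing the other primes, and the results above are proved.

Several general ideas behind the argument are well established.
See \cite{CZ} for divisibility conditions viewed as integrality conditions on surfaces, \cite{HT} for the production of points along elliptic fibrations, and \cite{Ha} for the selection of a fiber by prime values and reciprocity.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Kreck--Stolz classification}\label{sec:ks}

In this section, we state the topological input and find the restriction on $m$.

For $x=(x_1,x_2)$, put
\[
N(x)=x_1^2+x_1x_2+x_2^2,\qquad P(x)=x_1x_2(x_1+x_2).
\]
A vector $x\in\Z^2$ is \textit{primitive} if $\gcd(x_1,x_2)=1$.
In that case $N(x)$ is odd, $P(x)$ is even, and $\gcd(N(x),P(x))=1$.
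In particular, $P(x)\ne0$ if $N(x)>1$.
For a primitive vector $z=(k,l)$, we write $W_z=W_{k,l}$.
Equivalent spaces have the same value of $|P|$.

\begin{theorem}[Kreck--Stolz \cite{KS1}]\label{thm:ks}
Let $z$ and $z'$ be primitive vectors.
\begin{enumerate}
\item There is an orientation-preserving homeomorphism from $W_z$ to $W_{z'}$ if and only if $N(z)=N(z')$ and $P(z)\equiv P(z')\pmod{24N(z)}$.
\item When this holds, $W_{z'}\cong W_z\#\Sigma_m$ if and only if
\[
P(z')-P(z)\equiv 8m\pmod{224}.
\]
\end{enumerate}
\end{theorem}

Part (2) combines the following facts from \cite{KS1}.
Within the oriented homeomorphism type of $W_z$, the oriented diffeomorphism type is determined by the generalized Eells--Kuiper invariant $s_1\in\Q/\Z$.
Connected sum with $\Sigma_m$ adds $m/28$ to $s_1$, and $s_1(W_z)=P(z)/224$.
We orient $SU(3)$ so that the last formula has this sign.
The other choice would only replace $m$ with $-m$.

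\begin{proof}[Proof of Theorem \textup{\ref{thm:sphere}(1)}]
Suppose $W_{z'}\cong W_z\#\Sigma_m$, and let $N=N(z)=N(z')$.
By Theorem \ref{thm:ks}, $m\equiv P(z')-P(z)\pmod 7$, and this is $0$ if $7$ divides $N$.

Assume that $7\nmid N$.
Modulo $7$ and up to order, the triple $(k,l,-k-l)$ is then $t(0,1,-1)$ or $t(1,1,-2)$ with $t\in\F_7^\times$.
In the first case, $N\equiv t^2$ is a square and $P\equiv0$.
In the second, $N\equiv3t^2$ is not a square and $P\equiv2t^3\equiv\pm2$.
Hence $z$ and $z'$ fall into the same case, and $m\equiv0$ or $\pm4\equiv\mp 3\pmod 7$.
\end{proof}

\begin{remark}
For a fixed $z$, the proof leaves at most two values of $m$ modulo $7$.
So at most eight of the $28$ manifolds $W_z\#\Sigma_m$ are Aloff--Wallach spaces.
This explains why the searches never produced all $28$, as noted in \cite{Bu}.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
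\section{Eisenstein integers}\label{sec:form}

In this section, we turn a solution of (\ref{eq:system}) into a pair of spaces by the classical composition law for the form $N$.

Let $\omega=e^{2\pi i/3}$ and $\theta=\omega-\omega^2$, so that $\theta^2=-3$ and $\bar\theta=-\theta$.
Identify $x\in\Z^2$ with $x_1-x_2\omega\in\Z[\omega]$.
Then $N(x)=x\bar x$, and expanding the cube gives
\begin{equation}\label{eq:cube}
x^3-\bar x^3=\theta^3P(x),\qquad\text{hence}\qquad P(\theta x)=x^3+\bar x^3.
\end{equation}

\begin{proposition}\label{prop:compose}
Let $x$ and $y$ be primitive vectors such that
\begin{equation}\label{eq:good}
\begin{gathered}
N(x)\mid P(y),\qquad N(y)\mid P(x),\qquad 3\nmid N(x)N(y),\\
P(x)P(y)\ne0,\qquad P(x)P(y)\equiv 8m\pmod{224}.
\end{gathered}
\end{equation}
Then $z=\theta x\bar y$ and $z'=\theta xy$ are primitive, and $|P(z)|\ne|P(z')|$.
The spaces $W_z$ and $W_{z'}$ are positively curved and non-equivalent, and $W_{z'}\cong W_z\#\Sigma_m$.
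There is no orientation-reversing homeomorphism between them.
\end{proposition}

\begin{proof}
Both $z$ and $z'$ have norm $N=3N(x)N(y)$.
Since $N(x)$ divides $P(y)$, it is coprime to $N(y)$.
Suppose that a prime number $r$ divides $z$ or $z'$.
Then $r^2\mid N$, so $r\ne3$ and $r$ divides exactly one of $N(x)$ and $N(y)$.
Two of the three factors of $z$ or $z'$ are therefore invertible modulo $r$, and $r$ divides $x$ or $y$.
This is a contradiction, so $z$ and $z'$ are primitive.
As $N>1$, both spaces are positively curved.

By (\ref{eq:cube}),
\[
P(z')-P(z)=(x^3-\bar x^3)(y^3-\bar y^3)=-27P(x)P(y).
\]
The number $P(x)P(y)$ is divisible by $8$ and by the odd number $N(x)N(y)$.
Thus $P(z')-P(z)$ is a non-zero multiple of $72N(x)N(y)=24N$.
It is congruent to $-27\cdot8m\equiv8m$ modulo $224$, and so $W_{z'}\cong W_z\#\Sigma_m$ by Theorem \ref{thm:ks}.

If $P(z')\equiv-P(z)\pmod N$, then $N$ would divide $2P(z)$, which is impossible for $N>1$.
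Hence $|P(z)|\ne|P(z')|$, and there is no orientation-preserving homeomorphism from $W_{-z}$ to $W_{z'}$.
\end{proof}

\begin{remark}
The vectors $x=(335,687)$ and $y=(992,2169)$ satisfy $P(x)=30N(y)$ and $P(y)=8352N(x)$, and (\ref{eq:good}) holds with $m=0$.
They give $z=(2458816,-5052965)$ and $z'=(4638661,-582656)$.
Up to equivalence, this is the diffeomorphic pair of Kreck and Stolz.
\end{remark}

We also need Hecke's theorem on primes in sectors and residue classes, for the ring $\Z[\omega]$.
Let $[x]$ denote the point of $\PP^1$ defined by a non-zero vector $x$.

\begin{theorem}[Hecke \cite{He}]\label{thm:hecke}
Let $M\ge1$, let $c\in\Z^2$ satisfy $\gcd(N(c),M)=1$, and let $I\subset\PP^1(\R)$ be a non-empty open set.
Then $N(x)$ takes infinitely many prime values on the vectors $x\equiv c\pmod M$ with $[x]\in I$.
\end{theorem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
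\section{Elliptic curves}\label{sec:ell}

In this section, we study the curves $C_\lambda\subset\PP^1\times\PP^1$ of bidegree $(2,2)$ given by
\begin{equation}\label{eq:curve}
N(x)N(y)=\lambda\,x_1x_2y_1y_2.
\end{equation}
We call $\lambda$ \textit{regular} if $\lambda\notin\{0,1,-3,9\}$.
A rational point of $C_\lambda$ is always written as $(x,y)$ with primitive vectors $x$ and $y$, each unique up to sign.
Since $N$ is positive definite, such a point has $x_1x_2y_1y_2\ne0$.
For a prime $r$, let $v_r$ be the $r$-adic valuation.

\begin{lemma}\label{lem:smooth}
If $\lambda$ is regular, then $C_\lambda$ is a smooth curve of genus one.
\end{lemma}

\begin{proof}
Each of the four lines forming $x_1x_2y_1y_2=0$ meets $C_\lambda$ in two distinct geometric points, so $C_\lambda$ is smooth at these points.
Elsewhere the equation is $f(X)f(Y)=\lambda$, where $X=x_1/x_2$, $Y=y_1/y_2$ and $f(X)=X+1+X^{-1}$.
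As $\lambda\ne0$, a singular point has $f'(X)=f'(Y)=0$.
Then $X,Y\in\{1,-1\}$ and $\lambda\in\{9,-3,1\}$.
The genus is given by the adjunction formula.
\end{proof}

\begin{lemma}\label{lem:auto}
Let $\lambda\in\Q$ be regular, and let $v_r(\lambda)\le0$.
Then every rational point $(x,y)$ of $C_\lambda$ satisfies
\begin{equation}\label{eq:local}
v_r(N(x))\le v_r(P(y)),\qquad v_r(N(y))\le v_r(P(x)).
\end{equation}
\end{lemma}

\begin{proof}
If $r$ divides $N(x)$, then it does not divide $x_1x_2$, and (\ref{eq:curve}) gives
\[
v_r(N(x))\le v_r(\lambda)+v_r(y_1y_2)\le v_r(P(y)).
\]
The other inequality is symmetric.
\end{proof}

%%%%%%%%%
\subsection{Local groups}

Let $\lambda\in\Q$ be regular.
If $v_r(\lambda)<0$, then $C_\lambda$ reduces modulo $r$ to $x_1x_2y_1y_2=0$.
If $v_r(\lambda)>0$ and $r\equiv1\pmod3$, then it reduces to $N(x)N(y)=0$, and $N$ splits into two distinct linear factors over $\F_r$.
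In these two cases the reduction is a quadrilateral of lines defined over $\F_r$.
By an \textit{open side}, we mean one of the lines with its two vertices removed.

\begin{lemma}\label{lem:side}
In either case, give $C_\lambda$ the group law whose origin is a rational point $O$, and assume that its reduction $\widetilde O$ lies on an open side $L$.
Then the rational points which reduce into $L$ form a subgroup.
If $g$ is a coordinate on this line, defined over $\F_r$, which takes the values $0$ and $\infty$ at the vertices, then $R\mapsto g(\widetilde R)/g(\widetilde O)$ is a homomorphism from this subgroup to $\F_r^\times$.
\end{lemma}

\begin{proof}
Let $d=|v_r(\lambda)|$.
The closure of $C_\lambda$ in $\PP^1\times\PP^1$ over $\Z_r$ is smooth over $\Z_r$ away from the four vertices, where it has local equation $st=r^d$.
Resolving these points inserts a chain of $d-1$ lines at each vertex.
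The result is the minimal regular model, with special fiber of type $I_{4d}$.
Its smooth locus is the N\'eron model \cite[Theorem IV.6.1]{Si2}.
Thus reduction is a homomorphism, and $L$ is the identity component of the special fiber, which is a multiplicative group.
An isomorphism of varieties $\mathbb{G}_m\to\mathbb{G}_m$ fixing $1$ is $t\mapsto t^{\pm1}$.
Hence $g/g(\widetilde O)$ is an isomorphism of groups from $L$ to $\mathbb{G}_m$.
\end{proof}

\begin{lemma}\label{lem:index}
Let $\Lambda\subset\Q_r$ be a compact set of regular values.
There is a number $B$ such that, for every $\lambda\in\Lambda$ and every choice of origin in $C_\lambda(\Q_r)$, no open subgroup of $C_\lambda(\Q_r)$ has index divisible by a prime greater than $B$.
\end{lemma}

\begin{proof}
The $j$-invariant of $C_\lambda$ is a rational function of $\lambda$, and it has no pole at a regular value by Lemma \ref{lem:smooth}.
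So $-v_r(j)$ is bounded above on $\Lambda$.
An elliptic curve $E$ over $\Q_r$ has open subgroups $E(\Q_r)\supset E_0\supset E_1$ such that $E_1$ is a pro-$r$ group and
\[
[E_0:E_1]\le2r+1,\qquad [E(\Q_r):E_0]\le\max\{4,-v_r(j)\}
\]
by \cite[VII.2 and Theorem VII.6.1]{Si1}.
The lemma follows.
\end{proof}

%%%%%%%%%
\subsection{Primitive representatives}

Let $\lambda\in\Q$ be regular, and let $E$ be the curve $C_\lambda$ with a rational origin $O=(a,b)$.
We want to control $P(x)P(y)$ modulo $224$.
It is not enough that $(x,y)$ be $2$-adically and $7$-adically close to $O$, because this controls $x$ and $y$ only up to unit multiples.
The next lemma deals with these multiples.
For a rational point $R=(x,y)$, put
\begin{equation}\label{eq:rho}
\rho(R)=\frac{|x_1x_2|}{N(y)}=\frac{N(x)}{|\lambda y_1y_2|}.
\end{equation}

\begin{lemma}\label{lem:normal}
There are neighborhoods $U_2\subset E(\Q_2)$ and $U_7\subset E(\Q_7)$ of $O$ with the following property.
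If $R\in E(\Q)$ lies in both of them and $\rho(2R)=\rho(O)$, then the point $2R=(x,y)$ satisfies
\[
P(x)P(y)\equiv\pm P(a)P(b)\pmod{224}.
\]
\end{lemma}

\begin{proof}
Choose integral linear forms $\alpha$ and $\beta$ with $\alpha(a)=\beta(b)=1$, and consider the rational functions
\[
F=\frac{\alpha(x)^2N(y)}{\beta(y)^2x_1x_2},\qquad
\Phi=\frac{P(x)P(y)}{\alpha(x)^3\beta(y)^3}
\]
on $E$.
Each of the forms $x_1x_2$ and $N(y)$ cuts out a divisor of degree four on $E$.
Both vanish at the four distinct points $x_1x_2=N(y)=0$, so these divisors are equal.
Hence $\mathrm{div}\,F=2D$, where $D$ is the divisor cut out by $\alpha(x)$ minus the one cut out by $\beta(y)$.
The divisor $D$ is defined over $\Q$, has degree zero, and does not contain $O$ in its support.

Let $[2]$ be the doubling map of $E$.
Since $D$ has degree zero, $[2]^*D$ is linearly equivalent to $2D$, and so it is principal.
By Hilbert's Theorem 90, it is the divisor of some $G\in\Q(E)$.
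This function has neither a zero nor a pole at $O$, and we normalize it by $G(O)=1$.
Comparing divisors, we obtain
\[
F\circ[2]=F(O)\,G^2.
\]

For $r=2,7$, choose $U_r$ so small that the following hold for $R\in U_r$.
The function $G$ is regular at $R$; the numbers $\alpha(x)$ and $\beta(y)$ are units when $2R=(x,y)$ is written with primitive vectors of $\Z_r^2$; and
\[
G(R)^3\,\Phi(2R)\in P(a)P(b)+224\Z_r.
\]
These are open conditions, and they hold at $R=O$.

Now let $R$ be as in the statement.
We have
\[
|F(2R)|=\frac{\alpha(x)^2}{\beta(y)^2\rho(2R)},\qquad |F(O)|=\frac1{\rho(O)}.
\]
Thus $\rho(2R)=\rho(O)$ implies $\alpha(x)=\pm G(R)\beta(y)$, and so
\[
P(x)P(y)=\pm\beta(y)^6\,G(R)^3\,\Phi(2R).
\]
The integer $\beta(y)$ is coprime to $14$, so $\beta(y)^6\equiv1\pmod{56}$.
Since $4$ divides $P(a)P(b)$, the congruence follows.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
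\section{Starting point}\label{sec:start}

In this section, we choose the origin $(a,b)$, and with it the parameter
\[
\lambda(a,b)=\frac{N(a)N(b)}{a_1a_2b_1b_2}.
\]

Let $T(y_1,y_2)=(y_2,-y_1-y_2)$.
This is an automorphism of $\Z^2$ of order three which preserves $N$ and $P$.
For each prime $p\equiv1\pmod3$, fix $w\in\F_p$ with $w^2+w+1=0$, and define a coordinate on $\PP^1$ over $\F_p$ by
\[
g_p(y)=\frac{wy_1-w^2y_2}{w^2y_1-wy_2}.
\]

\begin{lemma}\label{lem:g}
The zero and the pole of $g_p$ are the two roots of $N$.
If $N(y)\ne0$ in $\F_p$, then the following hold.
\begin{enumerate}
\item $g_p(y_2,y_1)=g_p(y)^{-1}$ and $g_p(Ty)=w^{-1}g_p(y)$.
\item $g_p(y)=1$ if and only if $y_1+y_2=0$.
\item $g_p(y)$ is a square if and only if $N(y)$ is a square.
\end{enumerate}
\end{lemma}

\begin{proof}
The product of the numerator and the denominator is $N(y)$, and their difference is $(w-w^2)(y_1+y_2)$.
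Exchanging $y_1$ and $y_2$ exchanges them and changes their signs.
The substitution $T$ multiplies them by $w$ and $w^2$, respectively.
\end{proof}

\begin{proposition}\label{prop:start}
Let $m\equiv0,\pm3\pmod7$, and let $I,J\subset\PP^1(\R)$ be non-empty open sets.
There are $a,b\in\Z^2$ such that $p=N(a)$ and $q=N(b)$ are primes, $\lambda=\lambda(a,b)$ is regular, and the following hold.
Here $E$ is the curve $C_\lambda$ with origin $(a,b)$, and $S$ is the set of primes dividing $42qP(b)$.
\begin{enumerate}
\item $[a]\in I$, and $[T^ib]\in J$ for some $i$.
\item $P(a)P(b)\equiv8m\pmod{224}$.
\item $q\ne3$, $q\mid P(a)$ and $p\notin S$.
\item $h=(p-1)/6$ is an odd integer.
It is coprime to the index of every open subgroup of $E(\Q_r)$, for every $r\in S$.
\item $g_p(b)^h=1$ and $g_p(b)\ne1$.
\end{enumerate}
\end{proposition}

\begin{proof}
First, we choose $b$.
Note that $4m\equiv0,2$ or $-2\pmod7$.
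In these three cases, we require $b\equiv(1,0)$, $(1,1)$ or $(-1,-1)\pmod7$, respectively.
We also require
\[
b\equiv(1,4m)\pmod{16},\qquad b\equiv(1,0)\pmod3.
\]
These conditions make $N(b)$ coprime to $42$.
By Theorem \ref{thm:hecke}, they have a solution with $[b]\in J$ and $q=N(b)$ prime.
Then $P(b)\ne0$, so $S$ is finite, and
\begin{equation}\label{eq:b}
q\nmid42,\qquad q\equiv1\pmod4,\qquad P(b)\equiv4m\pmod{112}.
\end{equation}

Next, we fix a bound $B$ before choosing $a$.
For each prime $r$, put
\[
A_r=
\begin{cases}
(1,1)+224\Z_r^2 & \text{if $r=2,7$},\\
(2,-2)+r^2\Z_r^2 & \text{otherwise}.
\end{cases}
\]
Outside the zero set of a non-zero polynomial in $a$, the three numbers $\lambda(a,T^ib)$ are defined and regular.
Hence, for each $r\in S$, we can shrink $A_r$ to a residue class modulo a higher power of $r$ on which they are defined and regular.
Their values on $A_r$ then form a compact set.
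Let $B$ be larger than every prime in $S$, and large enough that Lemma \ref{lem:index} holds for these finitely many compact sets.

The form $N$ takes unit values on each $A_r$.
By Theorem \ref{thm:hecke} and the Chinese remainder theorem, there is $a\in\Z^2$ such that $a\in A_r$ for all primes $r\le B$, $[a]\in I$, and $p=N(a)$ is a prime greater than $B$.
Then $P(a)\equiv2\pmod{224}$ and $q\mid a_1+a_2$.
With (\ref{eq:b}), this proves (1), (2) and (3).
Furthermore,
\[
p\equiv3\pmod{28},\qquad p\equiv4\pmod{r^2}\quad\text{for all primes $r\le B$, $r\ne2,7$}.
\]
Thus $p-1$ is divisible exactly once by $2$, exactly once by $3$, and by no other prime up to $B$.
So $h$ is an integer with no prime factor up to $B$, which proves (4).
By the choice of $A_r$ and $B$, everything so far remains true if $b$ is replaced with $Tb$ or $T^2b$.

It remains to arrange (5).
Since $p\equiv4\pmod q$ and $q\equiv1\pmod4$, quadratic reciprocity shows that $q$ is a square modulo $p$.
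By Lemma \ref{lem:g}, the three elements $g_p(T^ib)=w^{-i}g_p(b)$ are squares in $\F_p^\times$.
As $9\nmid p-1$, the element $w$ is not a cube, so one of the three is a cube.
Replace $b$ with the corresponding $T^ib$.
Then $g_p(b)$ is a sixth power, and $g_p(b)^h=1$.
Finally, $p\nmid P(b)$ gives $g_p(b)\ne1$ by Lemma \ref{lem:g}(2).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Homeomorphic pairs}\label{sec:pairs}

The point $(a,b)$ of Proposition \ref{prop:start} satisfies all of (\ref{eq:good}), except that $p=N(a)$ does not divide $P(b)$.
In this section, we move it along $E$ to a solution, and then prove the results of the introduction.

\begin{proposition}\label{prop:dense}
Let $m\equiv0,\pm3\pmod7$.
Then the points $([x],[y])$, where $x$ and $y$ are primitive vectors satisfying \textup{(\ref{eq:good})}, are dense in $\PP^1(\R)\times\PP^1(\R)$.
\end{proposition}

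\begin{proof}
Let $I,J\subset\PP^1(\R)$ be non-empty open sets, and take $a,b,p,q,h,\lambda,S$ and $E$ from Proposition \ref{prop:start}.
Besides its origin $O=(a,b)$, the curve $E$ has the rational point
\[
Q=(a,(b_2,b_1)).
\]
Since $\lambda=pq/(a_1a_2b_1b_2)$ and $p\notin S$, we have $v_p(\lambda)=1$, and $v_r(\lambda)\le0$ for $r\notin S\cup\{p\}$.
Put $\gamma=g_p(b)$.

\begin{claim}\label{cl:p}
For any integer $n$, the point $nQ=(x,y)$ satisfies $p\nmid x_1x_2N(y)$ and $g_p(y)=\gamma^{1-2n}$.
Moreover, $Q$ has infinite order.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:p}]
Modulo $p$, both $O$ and $Q$ lie on the side $[x]=[a]$ of the quadrilateral $N(x)N(y)=0$.
They are not vertices, because $p\nmid N(b)$.
By Lemma \ref{lem:side}, $nQ$ reduces into the same open side, so $p\nmid x_1x_2N(y)$.
The homomorphism of that lemma, formed with $g_p$, sends $Q$ to $\gamma^{-2}$ by Lemma \ref{lem:g}(1).
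Hence $g_p(y)/\gamma=\gamma^{-2n}$.

Since $h$ is odd, Proposition \ref{prop:start}(5) shows that the order of $\gamma^{-2}$ is a divisor of $h$ greater than one.
If $Q$ had finite order, this order would therefore share a factor with $h$.
On the other hand, a finite subgroup of the profinite group $E(\Q_2)$ meets some open subgroup trivially, so its order divides the index of that subgroup.
This contradicts Proposition \ref{prop:start}(4).
\end{proof}

\begin{claim}\label{cl:rho}
If $r\notin S$, then $v_r(\rho(nQ))=v_r(\rho(O))$ for any integer $n$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:rho}]
Write $nQ=(x,y)$.
For $r=p$, both valuations vanish by Claim \ref{cl:p}.
Let $r\ne p$.

Suppose $r\nmid a_1a_2$, so that $v_r(\lambda)=0$.
By (\ref{eq:rho}), a positive value of $v_r(\rho(nQ))$ would make $r$ divide both $x_1x_2$ and $N(x)$.
A negative value would make $r$ divide both $N(y)$ and $y_1y_2$.
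As $x$ and $y$ are primitive, the valuation is zero for every $n$.

Suppose $r\mid a_1a_2$, so that $v_r(\lambda)<0$.
Since $r\nmid b_1b_2$, the points $O$ and $Q$ reduce into the open side $[x]=[a]$ of the quadrilateral $x_1x_2y_1y_2=0$.
By Lemma \ref{lem:side}, so does $nQ$.
Then $r\nmid N(x)y_1y_2$, and (\ref{eq:rho}) gives $v_r(\rho(nQ))=-v_r(\lambda)$ for every $n$.
\end{proof}

For $r\in S$, write the points of $E(\Q_r)$ with primitive vectors of $\Z_r^2$.
The five numbers
\begin{equation}\label{eq:five}
N(x),\quad N(y),\quad P(x),\quad P(y),\quad x_1x_2
\end{equation}
are non-zero at $O$, so their valuations are constant on some open subgroup $V_r\subset E(\Q_r)$.
We may assume that $V_2\subset U_2$ and $V_7\subset U_7$, where $U_2$ and $U_7$ are as in Lemma \ref{lem:normal}.
Let $e$ be the product of the indices of the subgroups $V_r$.
By Proposition \ref{prop:start}(4), $\gcd(4e,h)=1$.
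Hence the integers $n$ with
\begin{equation}\label{eq:n}
n\equiv0\pmod e,\qquad 4n\equiv1\pmod h
\end{equation}
form an arithmetic progression.

\begin{claim}\label{cl:sol}
If $n$ satisfies \textup{(\ref{eq:n})}, then $2nQ=(x,y)$ satisfies \textup{(\ref{eq:good})} for a suitable choice of the sign of $x$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:sol}]
For $r\in S$, the points $nQ$ and $2nQ$ lie in $V_r$.
Thus the numbers (\ref{eq:five}) have the same $r$-adic valuations at $2nQ$ as at $O$.
This gives $P(x)P(y)\ne0$.
By Proposition \ref{prop:start}(3), it also gives $3\nmid N(x)N(y)$ and the inequalities (\ref{eq:local}) for $r\in S$.
For $r\notin S\cup\{p\}$, these inequalities hold by Lemma \ref{lem:auto}.

Consider the prime $p$.
By Claim \ref{cl:p}, $p\nmid x_1x_2N(y)$ and $g_p(y)=\gamma^{1-4n}=1$.
So $p$ divides $y_1+y_2$ by Lemma \ref{lem:g}(2), and therefore $p\nmid y_1y_2$.
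Now (\ref{eq:curve}) yields
\[
v_p(N(x))=v_p(\lambda)=1\le v_p(P(y)).
\]
Hence (\ref{eq:local}) holds for every prime, that is, $N(x)\mid P(y)$ and $N(y)\mid P(x)$.

The positive rational numbers $\rho(2nQ)$ and $\rho(O)$ have the same valuation at $r\in S$ by the choice of $V_r$, and at $r\notin S$ by Claim \ref{cl:rho}.
Thus they are equal.
Lemma \ref{lem:normal} with $R=nQ$ and Proposition \ref{prop:start}(2) give $P(x)P(y)\equiv\pm8m\pmod{224}$.
Since $P(-x)=-P(x)$, we can make the sign positive.
\end{proof}

The group $E(\R)$ has at most two components, and its identity component is a circle.
The point $2Q$ lies on this circle and has infinite order.
As $n$ runs over the progression (\ref{eq:n}), the points $2nQ$ are therefore dense in the circle, and so they come arbitrarily close to $O$.
By Proposition \ref{prop:start}(1) and Claim \ref{cl:sol}, we obtain a solution $(x,y)$ of (\ref{eq:good}) with $[x]\in I$ and $[T^iy]\in J$ for some $i$.
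Since $T$ preserves $N$ and $P$, the pair $(x,T^iy)$ is also a solution.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{thm:sphere}(2)}]
By Proposition \ref{prop:compose}, every solution $(x,y)$ of (\ref{eq:good}) gives a pair of the required kind.
The identification in Section \ref{sec:form} makes $\PP^1(\R)$ the circle group $\mathbb{C}^\times/\R^\times$, and
\[
([x],[y])\longmapsto([\theta x\bar y],[\theta xy])
\]
is a continuous surjection of the torus $\PP^1(\R)\times\PP^1(\R)$ onto itself.
It sends the dense set of Proposition \ref{prop:dense} to a dense set.
Thus the points $(k/l,k'/l')$ are dense, and in particular there are infinitely many pairs.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{thm:main}}]
Take the pairs just constructed, with $m=7$ for (1) and $m=0$ for (2).
For $m=7$, an orientation-preserving diffeomorphism is excluded by Theorem \ref{thm:ks}(2), and an orientation-reversing one by Proposition \ref{prop:compose}.
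Only finitely many vectors $z$ have a given norm $N(z)=|H^4(W_z;\Z)|$.
Hence any infinite set of pairs represents infinitely many homotopy types.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:geom}]
(1) The orthogonal complement in $\mathfrak{su}(3)$ of the Lie algebra of the circle is the sum of a line of diagonal matrices and the three real root spaces.
Rescaling a bi-invariant inner product by a positive constant on each of these four summands defines a homogeneous metric on $W_{k,l}$.
P\"uttmann \cite{P} showed that $W_{1,1}$ has a $1/37$-pinched metric of this form.
Use the same four constants for all $W_{k,l}$.
The curvature tensor at the base point is expressed by Lie brackets and the projections to the summands, so it depends continuously on $k/l$.
Thus the metric is $\delta$-pinched when $k/l$ is close to $1$.
By the density proved above, for each of $m=7$ and $m=0$, infinitely many of our pairs have both $k/l$ and $k'/l'$ that close to $1$.

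(2) Kreck and Stolz \cite{KS2} defined an invariant $s\in\Q$ of metrics of positive scalar curvature on $W_z$.
They proved that $|s|$ is constant on each path component of the moduli space of such metrics, and that it equals $|P(z)|/224$ for the positively curved homogeneous metric of \cite{AW}.
Our pairs with $m=0$ satisfy $W_z\cong W_{z'}$ and $|P(z)|\ne|P(z')|$ by Proposition \ref{prop:compose}.
Hence the two homogeneous metrics lie in different path components.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
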